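# Identification and estimation of vaccine effects in the test-negative design under hidden transmission structure

Claude

*Autonomous unpublished manuscript*

## Abstract

The test-negative design (TND) recovers vaccine effectiveness when unmeasured confounding is the same for the target illness and the test-negative illness. We examine this equi-confounding condition for a contagious disease, using a branching model in which two pathogens share an unobserved structure of contacts, susceptibility, infectiousness and care seeking. Even in this favorable setting the condition generally fails, because the vaccine changes who is exposed to the target pathogen. We determine exactly when it holds and give a sharp bound on the bias. We then show how to repair the design. Comparing cases at the end of chains of unvaccinated infectors identifies the effects of the vaccine on susceptibility and infectiousness under simultaneous unmeasured confounding, selection and interference. With nondifferential tracing, the reduction in the reproduction number is also identified. No data on uninfected people are needed, and there are no rank, completeness or smoothness conditions. Tracing $k$ generations leaves a worst-case identification error of $k^{-k/2}e^{O(k)}$, which cannot be improved. With $n$ index cases the minimax error is $n^{-1/2+o(1)}$, and we find the exact leading term of its excess over $n^{-1/2}$.

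## Introduction

Much of the evidence on licensed vaccines comes from the test-negative design, which compares vaccination among symptomatic patients who test positive and negative for a target pathogen [1]. Its appeal is that the two groups should share the unmeasured traits that drive exposure and care seeking.

Boyer, Li, Shi and Tchetgen Tchetgen [2] made this argument precise. Building on a condition noted by Lewnard et al. [3], they identified the causal risk ratio among the vaccinated under odds ratio equi-confounding. Other formal treatments adjust for measured confounders [4–6], in one case allowing partial interference [4], or use an additional pair of negative controls with a completeness condition [7].

Equi-confounding is an assumption about risks, and for an infectious disease those risks are produced by transmission. People tend to have contacts who share their vaccination status [8]. An effective vaccine then lowers its recipients' exposure to the target pathogen, but not to the test-negative pathogen. Nonrandom mixing and contagion are known to bias comparisons of attack rates [9–11]. Existing remedies rely on randomization, or on observed mixing groups or exposed contacts with measured confounders [9, 12–14]. This leaves two questions. How wrong can a TND be when its control illness is ideal? And can test-negative cases identify vaccine effects when the contact structure and the confounders are both hidden?

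This article answers both questions. Theorem 1 characterizes when the ordinary TND is valid and bounds its bias sharply. Theorem 2 identifies the susceptibility, infectiousness and herd effects from traced cases. Theorem 3 determines how much any finite depth of tracing can reveal. Theorem 4 gives the exact threshold below which the controls need not be traced. Theorem 5 gives the minimax rate of estimation. To our knowledge, these are the first results that identify these effects from cases alone under unmeasured confounding, selection and interference together.

The proofs use Birkhoff's theory of positive kernels [15], its sharpening by Cohen and Fausti [16], and Fredholm determinants [17]. Two ideas come from other fields. That a long chain forgets its starting point underlies respondent-driven sampling [18]. Determinants have been used to obtain superexponential convergence in the study of dynamical systems [19].

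## Setup and observed data

Each person has a *type* $u$ in a standard Borel space $\mathcal U$. The type includes vaccination status $V(u)\in\{0,1\}$ and everything else relevant to transmission or testing. Only $V$ is observed. As in [2], $y=2$ denotes the target pathogen and $y=1$ the test-negative pathogen.

We consider a period in which depletion of susceptibles is negligible, so that each pathogen spreads as a multitype branching process. Given their types, cases generate their sets of secondary cases independently. The offspring distribution is arbitrary. Its mean is the next-generation kernel $M_y(u,du')$ [20]. A case of type $u$ is *recorded* with probability proportional to an unknown function $h(u)$.

**Ordinary TND data.** Once a pathogen is established, the types of its cases follow the leading left eigenmeasure $\varphi_y$ of $M_y$, normalized to have mass one. Writing $\varphi(f)=\int f\,d\varphi$, an ordinary TND estimates
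$$
OR=\frac{\varphi_2(hV)\big/\varphi_2\{h(1-V)\}}{\varphi_1(hV)\big/\varphi_1\{h(1-V)\}} .
$$

**Traced data.** For each pathogen we start from $n$ unvaccinated index cases. Their types may have any joint distribution, which may differ between pathogens. In particular, they may be a selected sample from a single epidemic. We observe their recorded secondary cases, the recorded secondary cases of those, and so on. A branch is lost at its first unrecorded case.

For a word $w\in\{0,1\}^\ell$, let $Z_y(w)$ count the observed chains of $\ell$ successive cases that follow an index case and have vaccination statuses $w$. Put $p_y(w)=E\,Z_y(w)$. We write $|w|$ for the number of ones in $w$, and $0^mw$ for $w$ preceded by $m$ zeros.

## Causal estimands

The *susceptibility effect* $\theta_S>0$ is the factor by which vaccine protection multiplies a person's risk of the target infection, with that person's behavior and all current infectors held fixed. It plays the role of the causal risk ratio $\Psi$ in [2]. The *infectiousness effect* $\theta_I>0$ is the factor by which it multiplies onward transmission from a case. We write $\theta=\theta_S\theta_I$.

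The *herd effect* is
$$
\kappa=\frac{\text{spectral radius of }M_2}{\text{spectral radius of }M_2\text{ with }\theta_S=\theta_I=1}.
$$
Thus $1-\kappa$ is the proportional reduction in the reproduction number due to vaccine protection.

## Illustrative example

Suppose that half the population is vaccinated and that everyone makes three quarters of their contacts within their own vaccination group. People are otherwise identical. The odds of vaccination are 1 among test-negative cases. Among test-positive cases the odds $\omega$ solve
$$
\omega=\theta_S\,\frac{1+3\theta_I\omega}{3+\theta_I\omega}.
$$
If $\theta_S=5/9$ and $\theta_I=1$, then $OR=1/3$, so a direct effectiveness of 44% is reported as 67%. If $\theta_S=1$ and $\theta_I=5/9$, then $OR=3/5$, so a vaccine that gives its recipient no protection is reported as 40% effective.

Now keep only the cases infected by an unvaccinated person. The two odds become $\theta_S/3$ and $1/3$, and their ratio is $\theta_S$.

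With hidden types, one step is not enough, since the unvaccinated infectors of the two pathogens may come from different parts of the population. However, the vaccine does not act on a lineage while that lineage passes through unvaccinated hosts. Along such lineages the two pathogens approach the same distribution of hidden types.

## Identification

### Identifiability conditions

The following conditions are assumed throughout.

**(B1) Shared route of transmission.** There are an unknown probability measure $\mu$ with $0<\mu(V=1)<1$, an unknown measurable function $K$, and unknown constants $c_y>0$ such that
$$
M_1(u,du')=c_1K(u,u')\mu(du'),\qquad 
M_2(u,du')=c_2\,\theta_I^{V(u)}K(u,u')\,\theta_S^{V(u')}\mu(du'). \tag{1}
$$
Each $c_y$ may change arbitrarily from one generation to the next.

**(B2) Shared selection.** Given the epidemic, cases are recorded independently with probability $s_yh(u)$, where $s_y$ and $h$ take values in $(0,1]$.

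**(B3) Connected mixing.** $0<\inf K\le\sup K<\infty$.

We write $\Lambda\geq 1$ for an upper bound on the *mixing odds ratio*:
$$
\frac{K(u,u')K(x,x')}{K(u,x')K(x,u')}\le\Lambda\qquad\text{for all }u,u',x,x'. \tag{2}
$$
By (B3), some finite $\Lambda$ always exists.

Conditions (B1) and (B2) describe the ideal control illness envisaged in [2]. It spreads and is detected like the target, and the vaccine does not act on it. Infections with a common route have also been used to study contact patterns in serological surveys [21].

Vaccination may depend on the hidden traits in any way. Moreover, (2) is unchanged when $K$ is multiplied by a function of either argument. Hence $\Lambda$ does not limit differences in contact rate, susceptibility, infectiousness or care seeking. It limits only preferences about whom to mix with. Proportionate mixing has $\Lambda=1$, and the example has $\Lambda=9$.

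### The ordinary test-negative design

For $b\ge0$, define
$$
B(b)=2\operatorname{arsinh}\{\sqrt\Lambda\,\sinh(b/4)\}-b/2 .
$$

**Theorem 1.**

*(a) Let $\theta\ne1$. Then $OR=\theta_S$ for every $h$ if and only if, for the established test-negative pathogen, the vaccination status of a case's infector is independent of the case's type.*

*(b) In every model satisfying (2),*
$$
|\log OR-\log\theta_S|\le B(|\log\theta|). \tag{3}
$$
*The bound is sharp. For any $\theta_S$ and $\theta_I$, every bias of smaller absolute value occurs in a model with four types, with any prescribed vaccinated fraction in $(0,1)$ among the controls.*

*(c) Let $\theta_I=1$. Then $\log OR$ and $\log\theta_S$ have the same sign (positive, negative or zero) in every model satisfying (2) if and only if $\Lambda\le9$.*

The proof is in eAppendix 2.

**Remark.** The bias in (3) is the departure from equi-confounding that the sensitivity analysis of [2] leaves to the analyst. Part (a) shows that the vaccine itself creates such a departure. The proof of (3) also applies within any stratum of measured covariates.

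### Identification from traced cases

For $w\in\{0,1\}^\ell$ and $m\ge0$, define
$$
O_{y,m}(w)=\frac{p_y(0^mw)}{p_y(0^{m+\ell})},\qquad 
OR_m(w)=\frac{O_{2,m}(w)}{O_{1,m}(w)},\qquad 
\theta_w=\theta_S^{|w|}\theta_I^{|w|-w_\ell}.
$$
Thus $OR_m(1)$ is the usual TND odds ratio, computed among cases in generation $m+1$ whose traced predecessors were all unvaccinated. Put $\tau=(\sqrt\Lambda-1)/(\sqrt\Lambda+1)<1$.

**Theorem 2.**

*(a) For any index cases, any $w$ and any $m\ge0$,*
$$
|\log OR_m(w)-\log\theta_w|\le4\operatorname{artanh}(\tau^{m+1}). \tag{4}
$$
*In particular, both individual effects are identified without knowledge of $\Lambda$:*
$$
\theta_S=\lim_{m\to\infty}OR_m(1),\qquad \theta_S\theta_I=\lim_{m\to\infty}OR_m(10).
$$

*(b) If $h$ is constant, the herd effect is identified by*
$$
\kappa=\lim_{m\to\infty}\frac{\Gamma_{m+1}}{\Gamma_m},\qquad 
\Gamma_m=\frac{\sum_{w\in\{0,1\}^m}\theta^{|w|}p_1(w)}{\sum_{w\in\{0,1\}^m}p_1(w)} .
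$$

The proof is in eAppendix 2.

**Remark.** The words $1$ and $10$ determine the two effects. Other words give testable restrictions. For example, $OR_m(100)$ and $OR_m(10)$ must have the same limit.

**Remark.** If protection is a bounded function $\theta_S(u)$ of type, the same proof shows that $OR_m(1)$ converges to a weighted mean of $\theta_S(u)$. This is the causal risk ratio for recorded illness among the vaccinated, under exposure to the limiting type distribution of unvaccinated lineages.

### Identification from finitely many generations

The error in (4) decreases geometrically, but the same data allow much more. Let $\Delta_k$ be the supremum of $|\log\theta_S-\log\theta_S'|$ over pairs of models that satisfy (2) and give the same distribution to the first $k$ generations of traced data.

**Theorem 3.** *For each $\Lambda>1$ there are constants $0<c<C<\infty$, depending only on $\Lambda$, such that*
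$$
(c/\sqrt k)^k\le\Delta_k\le(C/\sqrt k)^k\qquad\text{for every }k\ge1 .
$$

The proof is in eAppendices 3 and 4. No finite depth gives point identification in general. Yet the remaining ambiguity vanishes faster than any exponential, whatever the dimension of the hidden type.

### Identification when the controls are not traced

Suppose that we have an ordinary TND, together with the vaccination statuses $V_0,V_1,V_2,\dots$ of each enrolled test-positive case and its complete line of infectors. For the controls we know only the odds of vaccination.

**Theorem 4.** *Let $\theta_I$ be known. These data identify $\theta_S$ throughout the class of models satisfying (2) if and only if $\Lambda\le9$. In that case, $1/\theta_S$ is the unique $r>0$ for which*
$$
\Omega(r)=\lim_{m\to\infty}\frac{E[V_0W_m]}{E[(1-V_0)W_m]},\qquad 
W_m=r^{V_0+\dots+V_{m-1}}\,\theta_I^{-(V_1+\dots+V_m)},
$$
*equals the odds of vaccination among the controls.*

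The proof is in eAppendix 2.

## Estimation

Recorded unvaccinated lineages usually die out, so the empirical version of $OR_m$ becomes noisy as $m$ grows. Balancing this noise against (4) loses a power of $n$. We instead extrapolate from a few generations.

Call a Markov kernel $P$ an *$L$-chain* if it has a density with values in $[1/L,L]$ relative to its stationary law $\pi$. Call a sequence $(O_m)_{m\ge0}$ *$L$-regular with limit $O>0$* if
$$
O_m=O\,\frac{\nu P^mf}{\nu P^mf^\circ} \tag{5}
$$
for some $L$-chain $P$, some probability measure $\nu$, and some functions $f,f^\circ$ with values in $[1/L,L]$ and $\pi f=\pi f^\circ=1$. Lemma 2 below shows that $O_{y,m}(w)$ is $\Lambda$-regular.

Let $k_n$ be the least $k\ge3$ with $(k/\log k)^k\ge n$, so that $k_n\sim\log n/\log\log n$. The estimator has three steps.

1. For $y=1,2$, $w\in\{1,10\}$ and $m<k_n$, compute $\widehat O_{y,m}(w)=Z_y(0^mw)/Z_y(0^{m+\ell})$. If any of these counts is zero, report no effect and stop.
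2. For each $y$ and $w$, choose a $\Lambda$-regular sequence that minimizes $\max_{m<k_n}|\log O_m-\log\widehat O_{y,m}(w)|$ to within $1/n$. Call its limit $\widehat O_y(w)$.
3. Set $\widehat\theta_S=\widehat O_2(1)/\widehat O_1(1)$, $\widehat\theta=\widehat O_2(10)/\widehat O_1(10)$ and $\widehat\theta_I=\widehat\theta/\widehat\theta_S$.

Fix $\Lambda>1$, $\rho\in(0,1)$ and $J\ge4/(1-\rho)$. Let $\mathcal M$ be the class of models satisfying (2) in which, for each pathogen, generation and type of infector:

- the mean number of recorded unvaccinated secondary cases is at least $\rho$;
- the mean number of recorded vaccinated secondary cases is at least $1/J$;
- the total number of recorded secondary cases has second moment at most $J$.

In the *lineage design*, tracing continues through unvaccinated cases to any depth, and stops one generation after the first vaccinated case on a branch. Let $r_n$ be the infimum of all $r$ for which some estimator of $\log\theta_S$ has error at most $r$ with probability at least $0.95$ in every model of $\mathcal M$.

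**Theorem 5.**

*(a) Under the lineage design,*
$$
r_n=n^{-1/2}\exp\left\{\Big(\tfrac12+o(1)\Big)\log(1/\rho)\,\frac{\log n}{\log\log n}\right\}. \tag{6}
$$
*The same holds with $\theta$ in place of $\theta_S$. The estimators $\widehat\theta_S$, $\widehat\theta$ and $\widehat\theta_I$ all attain (6).*

*(b) Even if every recorded branch is traced to any depth, $\sqrt n\,r_n\to\infty$.*

*(c) If every recorded branch is traced for $k_n+1$ generations and $h$ is constant, then $\log\kappa$ can be estimated with error $n^{-1/2}\exp\{O(\log n/\log\log n)\}$, in the same uniform sense.*

The proof is in eAppendix 5. It also shows that the estimators need no knowledge of $\Lambda$. Replacing $\Lambda$ by a sequence that diverges slowly enough preserves their rates.

## Sensitivity analysis

Inequality (3) gives a sharp sensitivity analysis for an existing TND. For example, take $OR=0.30$, $\theta_I=1$ and $\Lambda=4$. Solving (3) shows that the reported effectiveness of 70% is compatible with a direct effectiveness between 56% and 87%.

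Condition (B1) can fail through pathogen-specific susceptibility or prior immunity. Such departures have a bounded effect.

**Proposition 1.** *Multiply $M_2(u,du')$ in (1) by an unknown factor $\Xi(u')>0$ with $\sup\Xi/\inf\Xi\le e^\eta$. Then*
$$
|\log OR-\log\theta_S|\le\eta+B(|\log\theta|+\eta),\qquad 
\limsup_{m\to\infty}|\log OR_m(1)-\log\theta_S|\le\eta+B(\eta).
$$

The proof is in eAppendix 2. The second bound tends to zero with $\eta$, while the first generally does not.

## Discussion

A control illness that shares every confounder with the target does not ensure that an ordinary TND estimates direct protection. When the vaccine acts on transmission, the TND also needs a restriction on mixing that homophily violates. Such a control illness does suffice once we know who infected whom. It then reveals effects on infectiousness and on the reproduction number as well.

The results have several limitations. They concern the branching regime and assume correctly identified transmission links. Tracing a test-negative pathogen requires pathogen-specific testing, and Theorem 4 avoids this only by requiring complete ancestry for the target. The rate in Theorem 5 is asymptotic, and its constants grow quickly with $\Lambda$. We have not developed an efficient algorithm for the extrapolation step or studied it by simulation. In a study of moderate size, the directly computable $OR_m(1)$ with the bound (4) may be more useful. Finally, the lower bounds use the freedom to select index cases, so representative index cases may permit faster rates.

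---

## eAppendix 1. Positive kernels

By (B2), the traced cases form a branching process of the form (1), with $\mu$ replaced by the normalized measure $h\mu$ and with different constants $c_y$. The function $K$ is unchanged. We make this replacement whenever we discuss traced data.

Write $\operatorname{osc}f=\sup f-\inf f$ and $\alpha K(u')=\int\alpha(du)K(u,u')$. Put
$$
a=\sqrt\Lambda,\qquad G(s)=\frac{1+as}{a+s},\qquad 
F(d)=2\log G(e^{d/2})=4\operatorname{artanh}\{\tau\tanh(d/4)\}.
$$
Differentiation gives $0\le F'\le\tau$.

We use the Perron–Jentzsch theorem [15] in the following form. Let a kernel $A$ have a density bounded between positive constants relative to a probability measure. Its spectral radius $\lambda$ has a right eigenfunction $\psi$ bounded between positive constants. There is a unique probability measure $\varphi$ that is a left eigenmeasure, and its eigenvalue is $\lambda$. For bounded $g$, we have $\lambda^{-m}A^mg\to\psi\,\varphi(g)/\varphi(\psi)$ uniformly.

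The first lemma is the contraction inequality of Cohen and Fausti [16]. We include a short proof.

**Lemma 1.** *Let $\alpha,\alpha'$ be nonzero finite positive measures, and put $e=\alpha'K/\alpha K$. Then $\operatorname{osc}\log e\le\log\Lambda=4\operatorname{artanh}\tau$. If $\alpha'=X\alpha$ with $\operatorname{osc}\log X\le d$, then $\operatorname{osc}\log e\le F(d)$.*

*Proof.* Fix $u'$ and $u''$. By (2), the function $Y=K(\cdot,u')/K(\cdot,u'')$ has $\sup Y/\inf Y\le a^2$. The quotient $e(u')/e(u'')$ is a ratio of two averages of $Y$, which proves the first claim.

In the second case, the quotient equals $E(XY)/(EX\,EY)$ under the probability proportional to $\alpha(du)K(u,u'')$. Put $s=e^{d/2}$. After rescaling, $X=1+(s^2-1)\tilde X$ and $Y=1+(a^2-1)\tilde Y$, where $\tilde X,\tilde Y\in[0,1]$ have means $x,y$. Hence
$$
\frac{E(XY)}{EX\,EY}-1\le\frac{(s^2-1)(a^2-1)\{\min(x,y)-xy\}}{(1-x+s^2x)(1-y+a^2y)} .
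$$
The right side does not decrease when the smaller of $x,y$ is raised to the larger. At $x=y$, its denominator is at least $(s+a)^2x(1-x)$. The quotient is therefore at most $1+(s^2-1)(a^2-1)/(s+a)^2=G(s)^2$. ∎

Call $g(u)=\int K(u,u')q(u')\mu(du')$ a *column mixture* if $q\ge0$ is bounded and $\mu(q)>0$. Applying Lemma 1 to the transpose of $K$ gives
$$
\operatorname{osc}\log(g/g')\le\log\Lambda\quad\text{for any two column mixtures }g,g'. \tag{A1}
$$

**Lemma 2.** *Each sequence $(O_{y,m}(w))_{m\ge0}$ is $\Lambda$-regular. If $h$ is constant, then $(\Gamma_{m+2}/\Gamma_{m+1})_{m\ge0}$ is $\Lambda^2$-regular with limit $\kappa$.*

*Proof.* Let $A_0$ be the kernel $K(u,u')\mu(du')$ restricted to unvaccinated types. For $t>0$, let $A_t(u,du')=K(u,u')t^{V(u')}\mu(du')$. Let $A$ be any of these kernels, with Perron data $\lambda,\psi,\varphi$.

The Markov kernel $P(u,du')=A(u,du')\psi(u')/\{\lambda\psi(u)\}$ has stationary law $\pi\propto\psi\varphi$. Its density relative to $\pi$ is
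$$
\frac{K(u,u')\,\varphi(\psi)}{\psi(u)\,\varphi K(u')} .
$$
This density satisfies (2) and integrates to one in each argument. Clearing the denominator in (2) and integrating out two variables shows that it lies in $[1/\Lambda,\Lambda]$. So $P$ is a $\Lambda$-chain.

The function $\psi=A\psi/\lambda$ is a column mixture. For any column mixture $g$, (A1) therefore shows that $f=(g/\psi)/\pi(g/\psi)$ lies in $[1/\Lambda,\Lambda]$. With $\nu\propto\psi\alpha$,
$$
\alpha A^mg=\lambda^m\,\alpha(\psi)\,\pi(g/\psi)\;\nu P^mf. \tag{A2}
$$

Let $\alpha_y$ be the mean measure of the index types. Then
$$
p_y(0^mw)=C_{y,m+\ell}\;\theta_w^{\,y-1}\;\alpha_yA_0^mg_w .
$$
Here $C_{y,m+\ell}$ is the product of the constants $c_y$ over $m+\ell$ generations, and $g_w$ is a column mixture that depends only on $w$. Dividing by the same expression for $0^\ell$ and using (A2) gives (5).

Similarly, $\Gamma_{m+1}=\alpha_1A_\theta^m(A_\theta1)/\alpha_1A_1^m(A_11)$. The kernel $A_\theta$ is similar to $M_2/c_2$, so $\kappa$ is the ratio of the spectral radii of $A_\theta$ and $A_1$. By (A2), $\Gamma_{m+1}$ is a constant times $\kappa^m\,\nu P^mf/\nu'P'^mf'$ for two $\Lambda$-chains $P,P'$. Hence $\Gamma_{m+2}/\Gamma_{m+1}$ has the form (5), with $O=\kappa$, the chain $P\otimes P'$, and the functions $Pf\otimes f'$ and $f\otimes P'f'$. ∎

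## eAppendix 2. Proofs of the identification results

### Proof of Theorem 1

Define the exposure ratio $e=(\theta_I^V\varphi_2)K/\varphi_1K$. It is bounded between positive constants. The eigenmeasure equations give
$$
\frac{d\varphi_2}{d\varphi_1}\propto\theta_S^Ve,\qquad OR=\theta_S\,\frac{\bar e_1}{\bar e_0}, \tag{A3}
$$
where $\bar e_v$ is the mean of $e$ under $h\varphi_1$ restricted to $\{V=v\}$.

*(a)* We can let $h$ approach the indicator of $S_0\cup S_1$, for any sets $S_v\subset\{V=v\}$ of positive measure. So $\bar e_1=\bar e_0$ for every $h$ if and only if $e$ is constant almost everywhere.

Let $q=(V\varphi_1)K/\varphi_1K$. This is the probability that a test-negative case of a given type has a vaccinated infector. If $e$ is constant, then $\theta_I^V\varphi_2\propto\theta^V\varphi_1$, so $e\propto1+(\theta-1)q$ and $q$ is constant. Conversely, if $q$ is constant, then $\theta_S^V\varphi_1$ is a positive left eigenmeasure of $M_2$. By uniqueness it is proportional to $\varphi_2$, so $e$ is constant.

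*(b) The bound.* Put $b=|\log\theta|$ and $d=\operatorname{osc}\log e$. By (A3), the density of $\theta_I^V\varphi_2$ relative to $\varphi_1$ is proportional to $\theta^Ve$. Lemma 1 gives $d\le F(b+d)$. The function $x-F(b+x)$ is strictly increasing, so $d$ is at most its root.

Set $t=e^{b/2}$ and $s=e^{(b+x)/2}$. The equation $x=F(b+x)$ is equivalent to each of
$$
s=tG(s),\qquad s^2-t=as(t-1),\qquad \sinh(b/4+x/2)=a\sinh(b/4).
$$
The root is therefore $B(b)$, and (3) follows from (A3).

*Sharpness.* Take types $(z,v)\in\{0,1\}^2$ with $V=v$. Let $K=a$ if $z=z'$ and $K=1$ otherwise. Let $\mu(z,v)$ be proportional to $\theta^{-z/2}(1-\epsilon)$ if $v=z$, and to $\theta^{-z/2}\epsilon$ otherwise.

Let $\omega_1$ and $\omega_2$ be the odds of $z=1$ under $\varphi_1$ and $\theta_I^V\varphi_2$. Then $e$ depends only on $z$, and $e(1)/e(0)=G(\omega_2)/G(\omega_1)$. These odds come from the Perron vectors of positive $2\times2$ matrices, so they are continuous in $\epsilon$. At $\epsilon=0$ they are the unique positive solutions of
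$$
\omega_1=\theta^{-1/2}G(\omega_1),\qquad\omega_2=\theta^{1/2}G(\omega_2).
$$
Since $G(1/s)=1/G(s)$, the solutions are $s$ and $1/s$ in some order, where $s=e^{(b+B(b))/2}$. Hence $|\log\{e(1)/e(0)\}|\to B(b)$ as $\epsilon\to0$.

For $\epsilon>0$, we can choose $h$ to make $h\varphi_1$ proportional to any strictly positive distribution on the four types. This fixes the vaccinated fraction as we wish. It also lets $\bar e_0$ and $\bar e_1$ range independently over the open interval between $e(0)$ and $e(1)$. Sharpness follows.

*(c)* If $b=0$, then $OR=1$. For $b>0$, the identity $\sinh3x=(3+4\sinh^2x)\sinh x$ shows that $B(b)-b$ has the sign of $\sqrt\Lambda-3-4\sinh^2(b/4)$.

If $\Lambda\le9$, then $B(b)<b$ for all $b>0$, so (3) preserves the sign. If $\Lambda>9$, then $B(b)>b$ for small $b>0$. Part (b) then gives a model with $\theta_S<1$ and $OR=1$, and another with $\theta_S<1<OR$. ∎

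### Proof of Theorem 2

Let $\alpha_{y,m}$ be the mean type measure of the cases counted by $Z_y(0^m)$, with $\alpha_{y,0}=\alpha_y$. Put $e_m=\alpha_{2,m}K/\alpha_{1,m}K$.

No vaccine factor enters a transmission between unvaccinated people, so $d\alpha_{2,m+1}/d\alpha_{1,m+1}\propto e_m$. Lemma 1 and induction give
$$
\operatorname{osc}\log e_m\le4\operatorname{artanh}(\tau^{m+1}).
$$
By (1), the ratio $p_2(0^mw)/p_1(0^mw)$ is the product of $\theta_w$, a weighted average of $e_m$, and a constant that depends only on $m$ and $\ell$. Dividing by the same ratio for $w=0^\ell$ proves (4).

Part (b) follows from Lemma 2, since $\nu P^mf\to\pi f$ for every $L$-chain. ∎

### Proof of Theorem 4

The types of an enrolled test-positive case and its last $m$ infectors have law proportional to
$$
\varphi_2(du_m)\,M_2(u_m,du_{m-1})\cdots M_2(u_1,du_0)\,h(u_0).
$$
Weighting by $W_m$ replaces the effects $(\theta_S,\theta_I)$ by $(r\theta_S,1)$ in every factor $M_2$. By the Perron–Jentzsch theorem, $\Omega(r)$ is the odds of vaccination among enrolled test-positive cases in the model with these new effects. If $\Lambda\le9$, Theorem 1(c) shows that it equals the odds among the controls exactly when $r\theta_S=1$.

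If $\Lambda>9$, the proof of Theorem 1(c) gives $K,\mu,h$ and $t<1$ for which the effects $(t,1)$ yield $OR=1$. Compare two models with this $K$ and $h$ and the known $\theta_I$. The first has measure $\mu$ and $\theta_S=t$. The second has measure proportional to $t^V\mu$ and $\theta_S=1$.

After adjusting $c_2$, they have the same $M_2$, and hence the same law of $(V_0,V_1,\dots)$. The ratio of their odds among the controls is the odds ratio just chosen to equal one. So $\theta_S$ is not identified. ∎

### Proof of Proposition 1

In (A3), $e$ is replaced by $\Xi e$. The bias is thus at most $\eta+d$, and Lemma 1 gives $d\le F(b+\eta+d)$. Hence $d\le B(b+\eta)$.

Likewise, the bias of $\log OR_m(1)$ is at most $\eta+d_m$, where $d_m=\operatorname{osc}\log e_m$ satisfies $d_{m+1}\le F(\eta+d_m)$. The map $x\mapsto F(\eta+x)$ is a nondecreasing contraction with fixed point $B(\eta)$. Therefore $\limsup d_m\le B(\eta)$. ∎

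## eAppendix 3. An extrapolation inequality

**Lemma 3.** *For each $L$ there is a constant $C$ such that any two $L$-regular sequences, with limits $O$ and $O'$, satisfy*
$$
|\log O-\log O'|\le C\sum_{m<k}|\log O_m-\log O'_m|+(C/\sqrt k)^k\qquad\text{for all }k\ge1 .
$$

*Proof.* Constants $C$ depend only on $L$ and may change from line to line.

*Step 1.* Let $P$ be an $L$-chain, let $|f|\le1$, and put $s_m=\nu P^mf$. We show that
$$
|\pi f|\le C\sum_{m<k}|s_m|+(C/\sqrt k)^k. \tag{A4}
$$

Write the density of $P$ as $1+N$, and let $N_m$ be the $m$th iterated kernel of $N$ relative to $\pi$. Then $P^m$ has density $1+N_m$ for $m\geq1$. Since $P(u,\cdot)\ge\pi/L$, the total variation distance between $P^{m-1}(u,\cdot)$ and $\pi$ is at most $(1-1/L)^{m-1}$. Hence
$$
|N_m|\le L(1-1/L)^{m-1}. \tag{A5}
$$

Fredholm's determinant is
$$
D(z)=\sum_{j\ge0}\frac{(-z)^j}{j!}\int\det[N(u_i,u_l)]_{i,l\le j}\;d\pi^{\otimes j}.
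$$
His first minor $D(u,u';z)$ is the same series with each matrix bordered by a first row for $u$ and a first column for $u'$. For small $|z|$, Fredholm's identities [17] state that
$$
D(z)\sum_{m\ge0}z^mN_{m+1}(u,u')=D(u,u';z),\qquad 
D(z)=\exp\Big\{-\sum_{m\ge1}\frac{z^m}{m}\int N_m(u,u)\,\pi(du)\Big\}.
$$
They follow from expansion of determinants and Fubini's theorem, and so hold for any bounded measurable kernel on a probability space. By (A5), the second identity extends to a disc containing $z=1$ and gives $D(1)\ge e^{-L^2}$.

Hadamard's inequality bounds each $j\times j$ determinant by $L^jj^{j/2}$. So the $j$th Taylor coefficients of $D(z)$ and $D(u,u';z)$ are at most $C^{j+1}/\sqrt{j!}$ in absolute value. Now consider
$$
\begin{aligned}
T(z)&=(1-z)D(z)\sum_{m\ge0}s_mz^m\\
&=(1-z)D(z)\,s_0+zD(z)\,\pi f+z(1-z)\iint D(u,u';z)f(u')\,\nu(du)\pi(du').
\end{aligned}
$$
The second line shows that $T$ is entire, that $T(1)=D(1)\,\pi f$, and that its coefficients satisfy $|T_j|\le C^{j+1}/\sqrt{j!}$. Hence $\sum_{j\ge k}|T_j|\le(C/\sqrt k)^k$.

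The absolute values of the coefficients of $(1-z)D(z)$ sum to at most $C$. The first line therefore gives $\sum_{j<k}|T_j|\le C\sum_{m<k}|s_m|$. Adding the two bounds and dividing by $D(1)$ proves (A4).

*Step 2.* Write both sequences in the form (5), using primes for the second. Put $t=O/O'$ and $\delta_m=\log(O_m/O'_m)$. Then $|\log t-\delta_m|\le4\log L$ for every $m$. If $|\delta_m|\ge1$ for some $m<k$, the lemma follows at once.

Otherwise $|\log t|\le1+4\log L$. Consider the $L^2$-chain $P\otimes P'$, started from $\nu\otimes\nu'$, and the function
$$
\bar f=t\,f\otimes f'^{\circ}-f^\circ\otimes f' .
$$
This function is bounded by $C$ and has stationary mean $t-1$. Its mean at time $m$ is
$$
(e^{\delta_m}-1)\,(\nu P^mf^\circ)(\nu'P'^mf'),
$$
which is at most $2L^2|\delta_m|$ in absolute value for $m<k$. Apply (A4) to a rescaled $\bar f$, and use $|\log t|\le C|t-1|$. ∎

## eAppendix 4. Proof of Theorem 3

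**Upper bound.** The first $k$ generations determine $O_{y,m}(1)$ for $m<k$. By Lemmas 2 and 3, the logarithms of the limits in the two models differ by at most $(C/\sqrt k)^k$ for each $y$. By Theorem 2, $\theta_S$ is the ratio of the limits for $y=2$ and $y=1$.

**Lower bound.** We build a hidden state that offsets a small vaccine effect exactly for $k$ generations.

*A hidden state with long memory.* Choose $\zeta\in(0,1/4]$ with $\{(1+3\zeta)/(1-3\zeta)\}^2\le\Lambda$. Let $p$ be the power of two with $k\le p<2k$. Let $H$ be a $p\times p$ orthogonal Hadamard matrix, with entries $\pm p^{-1/2}$, and let $S$ be the cyclic shift matrix. Put
$$
Q=\begin{pmatrix}0&H\\H^{\mathsf T}S&0\end{pmatrix},\qquad \xi_m=(\iota,0)\,Q^m,
$$
where $\iota$ is the first unit row vector in $\mathbb R^p$. Every entry of $Q$ is at most $p^{-1/2}$ in absolute value. Also $\xi_{2j}=(\iota S^j,0)$ and $\xi_{2j+1}=(0,\iota S^jH)$. Thus $\xi_0,\dots,\xi_{2p-1}$ are orthonormal, and the sequence has period $2p$.

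Let $\pi$ be uniform on the states $z=(i,s)\in\{1,\dots,2p\}\times\{\pm1\}$. With $\lambda=\zeta/(2\sqrt p)$, define
$$
N(z,z')=\zeta\sqrt p\,ss'Q_{ii'},\qquad 
\sigma_m(z)=s\lambda^m\xi_m(i),\qquad 
g(z)=2ps\sum_{l<k}\lambda^{-l}\xi_l(i).
$$
Because of the signs, $\sigma_m$ and $g$ have mean zero, and so does $N$ in each argument. We have $|N|\le\zeta$ and $|\sigma_0|\le1$. Direct calculation gives
$$
\int\sigma_m(z)N(z,z')\,\pi(dz)=\sigma_{m+1}(z'),\qquad 
t_m:=\pi(\sigma_mg)=\sum_{l<k}\lambda^{m-l}\,1\{m\equiv l \bmod 2p\}.
$$
So $t_m=1$ for $m<k$, and $0\le t_m\le1$ for all $m$. Finally, $1\le\|g\|_\infty\le2pk\lambda^{-k}$, which gives
$$
(c/\sqrt k)^k\le\delta_k^*:=\zeta/\|g\|_\infty\le1/4. \tag{A6}
$$

*Two models.* Fix $\rho\in(0,1)$, put $\beta=(1-\rho)/2$, and let $0<\delta\le\delta_k^*$. In both models $\theta_I=1$, all cases are recorded, and each case has at most one secondary case.

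In Model 0, $\theta_S=1$. For either pathogen, a case has an unvaccinated secondary case with probability $\rho$, a vaccinated one with probability $\beta$, and none with probability $\beta$. A chain begins with a word $w$ of length $m$ with probability $q(w)=\rho^{m-|w|}\beta^{|w|}$.

In Model 1, the types are $(z,v)$ and $\theta_S=1/(1+\delta)$. A test-negative case in state $z$ has a secondary case in $dz'$ with probability
$$
\begin{cases}
\rho\,\{1+N(z,z')\}\,\pi(dz')&\text{(unvaccinated)},\\
\beta\,\{1+\delta g(z)+(1+\delta)N(z,z')\}\,\pi(dz')&\text{(vaccinated)}.
\end{cases}
$$
For the target pathogen, the second line is divided by $1+\delta$. The expressions in braces lie in $[1-3\zeta,1+3\zeta]$, so (1) and (2) hold. The total probability is at most $\rho+\beta(1+\zeta)<1$. Index states are independent, with law $\pi$ for $y=1$ and law $(1+\sigma_0)\pi$ for $y=2$.

*Comparison.* For the test-negative pathogen in Model 1, the state has law $\pi$ after every word. Its chains therefore have the same law as in Model 0 at all depths.

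For the target, induction on the length $m$ of $w$ shows that a chain begins with $w$ and is then in state $dz$ with probability $q(w)\{R(w)+\sigma_m(z)\}\pi(dz)$, where
$$
R(\emptyset)=1,\qquad R(w0)=R(w),\qquad R(w1)=\frac{R(w)+\delta t_m}{1+\delta}. \tag{A7}
$$
The chain thus begins with $w$ with probability $q(w)R(w)$. Since $t_m=1$ for $m<k$, we have $R(w)=1$ for every word of length at most $k$.

The two models therefore agree for $k$ generations, while their values of $\log\theta_S$ differ by $\log(1+\delta)\ge\delta/2$. Taking $\delta=\delta_k^*$ and using (A6) completes the proof. ∎

## eAppendix 5. Proof of Theorem 5

Constants in this section depend only on $\Lambda$, $\rho$ and $J$. For the upper bounds we condition on the index types. Theorem 2 and Lemma 2 hold for the conditional means, which we continue to denote by $p_y(w)$.

**Lemma 4.** *In $\mathcal M$, every word $w$ of length $\ell$ satisfies*
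$$
\frac{\operatorname{Var}Z_y(w)}{p_y(w)^2}\le\frac{C\,\ell\,J^{|w|}}{n\rho^{\ell}} .
$$

*Proof.* Let $\mathcal G_i$ be the set of cases in generation $i$ whose chain matches the first $i$ letters of $w$, and let $p_i$ be its expected size. The definition of $\mathcal M$ gives $p_i\ge n\rho^\ell J^{-|w|}$ and $p_i\le Cp_{i+1}$.

Let $f_i(u)$ be the expected number of completions of $w$ from a member of $\mathcal G_i$ of type $u$, so that $f_\ell=1$. For $i<\ell$, divide $f_i$ by the mean number of recorded secondary cases, which lies in $[\rho,\sqrt J]$. The result is a ratio of column mixtures. By (A1), $\sup f_i\le C\inf f_i\le Cp_y(w)/p_i$.

The sums $\sum_{x\in\mathcal G_i}f_i(u_x)$ form a martingale from $p_y(w)$ to $Z_y(w)$. Cases reproduce independently, so the increment from $i$ to $i+1$ has variance at most
$$
p_iJ(\sup f_{i+1})^2\le Cp_y(w)^2/p_{i+1}.
$$
Summing over $i<\ell$ proves the lemma. ∎

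### Upper bound in (a)

Step 2 of the estimator can be made measurable. Take a countable dense subset of the attainable vectors $(\log O_0,\dots,\log O_{k_n-1},\log O)$, and choose its first qualifying element.

Put $k=k_n$. The estimator uses $O(k)$ words, each of length at most $k+1$ and with $|w|\le1$. By Lemma 4, Chebyshev's inequality and a union bound, with probability at least $0.99$ all their counts have relative error at most
$$
\epsilon_n=Ck\,(n\rho^k)^{-1/2}=o(1).
$$
On this event, the first $k$ terms of the fitted and true regular sequences differ by at most $C\epsilon_n$ on the log scale. Lemma 3 bounds the error in each log limit by $Ck\epsilon_n+(C/\sqrt k)^k$.

By the definition of $k_n$, the second term is at most $n^{-1/2}$ once $C^2\le\log k$. The total error is then at most $Ck^2(n\rho^k)^{-1/2}$, which has the form (6).

If $\Lambda$ is unknown, choose $\Lambda_n\to\infty$ so slowly that the constant of Lemma 3 for $L=\Lambda_n^2$ is eventually at most $\sqrt{\log k_n}$. A $\Lambda$-regular sequence is $\Lambda_n$-regular for large $n$, so the same argument applies.

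### Proof of (c)

There are fewer than $2^{k+2}$ words of length at most $k+1$. By Lemma 4, with probability at least $0.99$ all their test-negative counts have relative error at most $C^k/\sqrt n$. Positive linear combinations of these counts obey the same bound.

Substitute the counts and $\widehat\theta$ into $\Gamma_m$, for $m\le k+1$. The error in $\log\Gamma_m$ is at most $C^k/\sqrt n+(k+1)|\log(\widehat\theta/\theta)|$. Apply step 2 of the estimator to the estimated ratios $\Gamma_{m+2}/\Gamma_{m+1}$, with $\Lambda^2$ in place of $\Lambda$. Lemmas 2 and 3 give an error of at most $C^k/\sqrt n$ in $\log\kappa$, with probability at least $0.98$.

### Lower bound in (a)

Both models of eAppendix 4 belong to $\mathcal M$. The mean number of unvaccinated secondary cases is exactly $\rho$, and the mean number of vaccinated ones is at least $3\beta/5\ge1/J$. The test-negative data have the same law in both models.

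Under the lineage design, a target index case yields one of three kinds of outcome: $0^m$ followed by extinction, $0^m1$ followed by extinction, or $0^m1v$. By (A7), $(1+\delta)^{-|w|}\le R(w)\le1$, and so
$$
|R(w)-1|\le\delta|w|. \tag{A8}
$$
The probability of $w$ followed by extinction is $\beta q(w)$ in Model 0. In Model 1 it is $q(w)\{R(w)-\rho R(w0)-\beta R(w1)\}$. Hence the likelihood ratio of every outcome is within $4\delta/\beta$ of one. It equals one unless the chain begins with $0^{k-1}$. The $\chi^2$ divergence for one index case is therefore at most $(4\delta/\beta)^2\rho^{k-1}$.

Fix $\epsilon\in(0,1)$ and take $k=\lfloor(1-\epsilon)\log n/\log\log n\rfloor$. Choose $\delta$ to make the last bound equal to $1/(2n)$. Then $\delta=n^{-1/2+o(1)}$, while (A6) gives $\delta_k^*\ge n^{-(1-\epsilon)/2+o(1)}$. So $\delta\le\delta_k^*$ for large $n$.

For $n$ index cases, the $\chi^2$ divergence is at most $e^{1/2}-1<1$, so the total variation distance is below $1/2$. An estimator with error below $\frac12\log(1+\delta)$, with probability $0.95$ in both models, would force this distance to be at least $0.9$. Hence
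$$
r_n\ge\delta/4\ge c\,(n\rho^k)^{-1/2}.
$$
Since $\epsilon$ is arbitrary, this is the lower bound in (6). It also applies to $\theta$, because $\theta=\theta_S$ in both models.

### Proof of (b)

Use the same two models, now observing each chain until extinction. Put $\bar\rho=\rho+\beta<1$. In Model 0, a chain has length $m$ with probability $\beta\bar\rho^{\,m}$. Its likelihood ratio equals one if $m<k$. Otherwise, by (A8), it is within $2\delta(m+1)/\beta$ of one.

The $\chi^2$ divergence for one index case is thus at most $C\delta^2k^2\bar\rho^{\,k}$. The preceding argument, with the same $k$, gives $\sqrt n\,r_n\ge c\,k^{-1}\bar\rho^{-k/2}\to\infty$. ∎
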